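\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\gve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ae}{{A^{\mathrm e}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\hmod}{{}^U\!\cM_U}
\newcommand{\tetra}{{}^U_U\cM^U_U}
\newcommand{\ydu}{{}_U\mathbf{YD}^U}
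\newcommand{\yd}{{}^U_U\mathbf{YD}}
\newcommand{\Free}{\mathbf{Free}_U}
\newcommand{\co}[1]{{}^{\mathrm{co}}#1}
\newcommand{\bx}{\mathbin{\square}_U}
\newcommand{\Hl}{\textup{(H$_\ell$)}}
\newcommand{\Hr}{\textup{(H$_r$)}}
\newcommand{\Fs}{\textup{(Fl$_s$)}}
\newcommand{\Ft}{\textup{(Fl$_t$)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp structure theorems for Hopf bimodules over bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary left bialgebroid, the Hopf bimodules that are free over their coinvariants form a pre-braided monoidal category for both the tensor and the cotensor product, equivalent to the category of Yetter-Drinfel'd modules. All Hopf bimodules are free under one Hopf condition and one flatness condition, where the braided equivalence of Chemla and Kowalzig assumes two of each. Neither of our two conditions can be dropped, even if the other three hold. In particular, the version of the structure theorem that assumes flatness on the other side only is false, and the fundamental theorem of Hopf modules fails for the left bialgebroid of a full Hopf algebroid of dimension $32$. We also disprove the converse of the structure theorem: there is a flat bialgebroid that is Hopf on neither side and has only trivial Hopf bimodules.
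\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Hopf bimodule over a Hopf algebra can be rebuilt from its coinvariants, which form a Yetter-Drinfel'd (YD) module. This goes back to Woronowicz \cite{Wor}. Schauenburg \cite{Sch1} turned it into an equivalence of (pre-)braided monoidal categories, for both the tensor and the cotensor product of Hopf bimodules; see \cite{BesDra} for a version in braided categories.

For a left bialgebroid $(U,A)$, four conditions enter the discussion:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\Hr & $U$ is right Hopf, & \Fs & ${}_\lact U$ is $A$-flat, where $a\lact u=s(a)u$,\\
\Hl & $U$ is left Hopf, & \Ft & $U_\ract$ is $A$-flat, where $u\ract a=t(a)u$.
\end{tabular}
\end{center}

\subsection*{Aims and objectives}

After Han \cite{Han} had treated full Hopf algebroids, Chemla and Kowalzig \cite{CK} defined the category $\tetra$ of Hopf bimodules over any left bialgebroid. Under all four conditions they obtained braided monoidal equivalences between $(\tetra,\otimes_U)$, $(\tetra,\bx)$, and the categories of YD modules. Han and Schauenburg \cite[\S5]{HS} extended the structure theorem to biGalois extensions, in a framework with both Hopf conditions and (faithful) flatness over the base. The underlying equivalence $\ydu\simeq\tetra$ is stated in \cite[Thm.~2.3]{CK} under \Hr\ and \Ft\ alone.

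We determine exactly which of the four conditions are needed for this equivalence. We also decide whether the equivalence characterises right Hopf algebroids.

\subsection*{Main results}

Call $U$ \emph{right regular} if every left $U$-comodule is a Hopf-Galois comodule in the sense of \cite{Che}. Call a Hopf bimodule \emph{free} if it is of the form $U\otimes_AV$ as a right-left Hopf module, and write $\Free$ for the category of these. Theorems \ref{fund}, \ref{equiv} \& \ref{mon} and Corollary \ref{main} give:

\begin{theorem*}
Let $(U,A)$ be any left bialgebroid.
\begin{enumerate}
\item The functor $U\otimes_A-\colon{}_A\cM\to\hmod$ is an equivalence if and only if $U$ is right regular.
\item The category $\Free$ is monoidal for $\otimes_U$ and for $\bx$, and there are equivalences
$$
(\Free,\otimes_U,U,\tau)^{\mathrm{rev}}\ \simeq\ (\Free,\bx,U,\tau')\ \simeq\ (\ydu,\otimes_A,A,\sigma)
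$$
of pre-braided monoidal categories, where $\mathrm{rev}$ reverses the order of the factors.
\item If $U$ is right regular, for instance if \Hr\ and \Fs\ hold, then $\Free=\tetra$.
\end{enumerate}
\end{theorem*}

That suitable flatness makes a right Hopf algebroid regular is due to Chemla \cite{Che}, following \cite{CGK}. What is new in (iii) is that nothing else is required, even for the cotensor product. The conditions \Hl\ and \Ft\ only serve to invert the pre-braiding. Theorem \ref{sharp} shows that (iii) is optimal:

\begin{theorem*}
A subset of the four conditions forces $U\otimes_A-\colon\ydu\to\tetra$ to be an equivalence if and only if it contains \Hr\ and \Fs. The same holds for $U\otimes_A-\colon{}_A\cM\to\hmod$.
\end{theorem*}

This also corrects the literature. Example \ref{eleven} is an $11$-dimensional right Hopf algebroid, with $U_\ract$ projective, that has a nonzero Hopf bimodule without nonzero left coinvariants. It contradicts \cite[Thms.~1.13(iii) \& 2.3(ii)]{CK} and \cite[Lem.~2.9]{KW}, on which they rely. Proposition \ref{three} likewise contradicts the equivalences in \cite[Thms.~2.6(i) \& 2.7]{CK}. Statements that assume both flatness conditions are not affected. Example \ref{full} shows that an antipode cannot replace flatness, and it settles a point left open by B\"ohm and Brzezi\'nski \cite{BB}.

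The converse is decided in Proposition \ref{converse} and Theorem \ref{trivial}:

\begin{theorem*}
Suppose that $s=t$, or that $U$ is faithfully flat as a left $\Ae$-module. If $U\otimes_A-\colon\ydu\to\tetra$ is an equivalence, then $U$ is right Hopf. In general this fails. Over every field there are bialgebroids satisfying \Fs\ and \Ft\ whose Hopf bimodules are all direct sums of copies of $U$, and for which each of \Hl\ and \Hr\ holds or fails as prescribed.
\end{theorem*}

\subsection*{Notation}
We work over a commutative ring $k$, which is a field in Section \ref{exa}. Unadorned $\otimes$, $\Hom$, $\End$, and duals are taken over $k$. Left coactions are written $\lambda(m)=m_{(-1)}\otimes_Am_{(0)}$ and right coactions $\rho(m)=m_{[0]}\otimes_Am_{[1]}$. The remaining conventions, which are those of \cite{CK}, are collected in the appendix.

\section{Hopf-Galois comodules and free Hopf modules}

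\subsection{Regular bialgebroids}
For a left $U$-comodule $N$ and a left $U$-module $X$, consider
$$
\alpha_{N,X}\colon N_\bract\otimes_AX\to X\otimes_AN,\qquad n\otimes_Ax\mapsto n_{(-1)}x\otimes_An_{(0)},
$$
where $N_\bract$ carries the induced right $A$-action. This map is natural in $N$ and $X$, and $\alpha_{N,A}$ is the canonical isomorphism. Put $\alpha_N:=\alpha_{N,U}$, so that $\alpha_{N,X}=\alpha_N\otimes_UX$.

\begin{definition}
The comodule $N$ is \emph{Hopf-Galois} \cite{Che, CK} if $\alpha_N$ is bijective. We call $U$ \emph{right regular} if all left comodules are Hopf-Galois, and \emph{left regular} if $U_{\mathrm{coop}}$ is right regular.
\end{definition}

The word is borrowed from \cite{HS}, where Hopf-Galois comodules are called regular. Condition \Hr\ says that $U$ itself is Hopf-Galois, so right regularity implies \Hr.

\begin{lemma}\label{reg}
Let $U$ be right Hopf.
\begin{enumerate}
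\item The cofree comodule $U\otimes_AV$ on any left $A$-module $V$ is Hopf-Galois.
\item A left comodule $N$ is Hopf-Galois if and only if the sequence
\begin{equation}\label{cobar}
0\longrightarrow N\xrightarrow{\ \lambda\ }U\otimes_AN\xrightarrow{\ \Delta\otimes N-U\otimes\lambda\ }U\otimes_AU\otimes_AN
\end{equation}
remains exact under $(-)_\bract\otimes_AU$.
\item If \Fs\ holds, or if $s(A)$ is central in $U$, then $U$ is right regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois map of $U\otimes_AV$ is $\alpha_U\otimes_AV$, which gives (i). The sequence \eqref{cobar} consists of comodule maps and is split exact as a sequence of left $A$-modules, so it remains exact under $U\otimes_A-$. The Galois maps connect its images under $(-)_\bract\otimes_AU$ and $U\otimes_A-$, and they are bijective on the last two terms by (i). This gives (ii) and the first case of (iii). If $s(A)$ is central, then $n\cdot a=a\cdot n$ in every left comodule, so \eqref{cobar} also splits as a sequence of right $A$-modules.
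\end{proof}

\begin{rem}
In \cite[Lem.~2.9]{KW} and \cite[Lem.~1.11]{CK}, an inverse of $\alpha_N$ is written down without any flatness assumption. The formula applies $\gve\otimes_AN$ to the first factor of $(U\otimes_AN)_\bract\otimes_AU$. The map $\gve\otimes_AN$ is right $A$-linear on the Takeuchi subspace, but in general not on all of $U\otimes_AN$, and forming that subspace need not commute with $-\otimes_AU$. Condition \Fs\ closes this gap, whereas \Ft\ does not.
\end{rem}

\subsection{The fundamental theorem}
For a left $A$-module $V$, the cofree comodule $F(V):=U\otimes_AV$ is a right-left Hopf module with $(u\otimes_Av)w=uw\otimes_Av$. For $M\in\hmod$, the coinvariants $\co M=\{m\mid\lambda(m)=1\otimes_Am\}$ form a left $A$-module through $m\mapsto mt(a)$. By \eqref{induced}, they satisfy
\begin{equation}\label{central}
a\cdot m=ms(a),\qquad m\in\co M .
\end{equation}
Hence every $A$-linear map $f\colon V\to\co M$ extends uniquely to a morphism $F(V)\to M$, namely $u\otimes_Av\mapsto f(v)u$. Thus $F$ is left adjoint to $\co{(-)}$, with counit
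$$
\xi\colon U\otimes_A\co M\to M,\qquad u\otimes_Am\mapsto mu .
$$
If $z\in F(V)$ is coinvariant, apply $\gve$ to the middle factor of $(\Delta\otimes V)(z)=1\otimes_Az$ to get $z=1\otimes_A(\gve\otimes V)(z)$. Therefore
\begin{equation}\label{unit}
\co{(U\otimes_AV)}=1\otimes_AV\cong V,
\end{equation}
and $F$ is fully faithful. We call $M$ \emph{free} if it is isomorphic to some $F(V)$, that is, if $\xi$ is bijective. Since $F$ is full and right exact, the cokernel of a morphism between free Hopf modules is free.

Structure theorems are tied to Galois conditions in great generality; see \cite{Brz, BLV}. In the present setting there is a criterion with no side conditions.

\begin{theorem}\label{fund}
Let $(U,A)$ be a left bialgebroid.
\begin{enumerate}
\item If $U$ is right Hopf, then $M\in\hmod$ is free if and only if it is a Hopf-Galois comodule.
\item The functor $F\colon{}_A\cM\to\hmod$ is an equivalence if and only if $U$ is right regular.
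\end{enumerate}
\end{theorem}

\begin{proof}
For a left comodule $N$, the tensor product of comodules $N_\bract\otimes_AU$ is a Hopf module by multiplication in the second factor. The map $\alpha_N\colon N_\bract\otimes_AU\to F(N)$ is left $A$-linear and right $U$-linear. It is also colinear, because both composites in question send $n\otimes_Au$ to $n_{(-2)}u_{(1)}\otimes_An_{(-1)}u_{(2)}\otimes_An_{(0)}$. So $N_\bract\otimes_AU$ is free whenever $N$ is Hopf-Galois.

(i) Free Hopf modules are Hopf-Galois by Lemma \ref{reg}(i). Conversely, let $M$ be Hopf-Galois. Then $M_1:=M_\bract\otimes_AU$ is free, hence Hopf-Galois, and so $M_2:=(M_1)_\bract\otimes_AU$ is free too. Now $M$ is the cokernel of the morphism
$$
M_2\to M_1,\qquad m\otimes_Au\otimes_Av\mapsto mu\otimes_Av-m\otimes_Auv,
$$
and is therefore free.

(ii) If $U$ is right regular, all Hopf modules are free by (i). If $F$ is an equivalence and $N$ is a left comodule, then up to isomorphism $\alpha_N=F(f)$ for some $A$-linear map $f$. Since $F(V)\otimes_UA\cong V$ naturally in $V$, the map $f$ is isomorphic to $\alpha_N\otimes_UA=\alpha_{N,A}$. Thus $f$ is bijective, and so is $\alpha_N$.
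\end{proof}

\section{Categorical equivalences}

In this section $(U,A)$ is an arbitrary left bialgebroid.

\subsection{Free Hopf bimodules versus YD modules}
By \cite[Lem.~2.2]{CK}, for $P\in\ydu$ the Hopf module $F(P)$ becomes a Hopf bimodule with
\begin{equation}\label{FP}
w(u\otimes_Ap)=w_{(1)}u\otimes_A(w_{(2)}\hit p),\qquad
\rho(u\otimes_Ap)=(u_{(1)}\otimes_Ap_{[0]})\otimes_Ap_{[1]}u_{(2)} .
\end{equation}
Let $\Free\subseteq\tetra$ be the full subcategory of those Hopf bimodules that are free in $\hmod$.

\begin{theorem}\label{equiv}
The functor $F\colon\ydu\to\Free$ is an equivalence, with quasi-inverse $\co{(-)}$.
\end{theorem}

\begin{proof}
Let $M\in\Free$ and $P:=\co M$. This is an $A$-bimodule by $apb:=t(b)\,p\,t(a)$. Define
$$
\pi:=(\gve\otimes_AP)\circ\xi^{-1}\colon M\to P,\qquad \pi(pu)=p\,t(\gve(u)).
$$
This map is the identity on $P$, and $\pi(a\lact m\ract b)=a\pi(m)b$ by \eqref{central}. It induces an isomorphism $M\otimes_UA\cong P$. Hence $P$ is a left $U$-module by $u\hit p:=\pi(up)$, this action extends the $A$-bimodule structure, and $\pi$ is $U$-linear. Evaluating on $pu$ shows that $\xi^{-1}=(U\otimes_A\pi)\circ\lambda$. Applied to $up$, this gives
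\begin{equation}\label{commute}
up=(u_{(2)}\hit p)\,u_{(1)} .
\end{equation}

Next, $\pi$ makes $P$ a direct summand of $M_\ract$, so $P\otimes_AV$ embeds into $M\otimes_AV$ for every left $A$-module $V$. By means of $\xi\otimes_AU$, the left comodule $M\otimes_AU$ is cofree on $P\otimes_AU$. Its coinvariants are therefore $P\otimes_AU$, by \eqref{unit}. As $\rho$ is left colinear, it maps $P$ into $P\otimes_AU$ and turns $P$ into a right comodule. The induced left $A$-action is the restriction of that on $M$, which is $p\mapsto pt(a)$, as required.

For $q\in P$ and $v\in U$, the Takeuchi property of $\rho(q)$ gives
$$
(\pi\otimes_AU)\rho(qv)=q_{[0]}t(\gve(v_{(1)}))\otimes_Aq_{[1]}v_{(2)}=q_{[0]}\otimes_Aq_{[1]}v .
$$
Applying $(\pi\otimes_AU)\circ\rho$ to both sides of \eqref{commute} therefore yields the YD condition \eqref{yd}.

The construction of $P\in\ydu$ is functorial in $M$. The map $\xi\colon F(P)\to M$ respects the two operations \eqref{FP}, by \eqref{commute} and by $\rho(pu)=\rho(p)\Delta(u)$. Finally, for $M=F(Q)$ with $Q\in\ydu$, we have $\pi(u(1\otimes_Aq))=1\otimes_A(u\hit q)$ and $\rho(1\otimes_Aq)=(1\otimes_Aq_{[0]})\otimes_Aq_{[1]}$. So \eqref{unit} is an isomorphism of YD modules.
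\end{proof}

\subsection{The two products and their pre-braidings}
For Hopf bimodules $M,N$, let $N\bx M\subseteq N\otimes_AM$ be the equaliser of $\rho\otimes_AM$ and $N\otimes_A\lambda$. The coactions take values in Takeuchi subspaces and are $U$-bilinear. Factorwise multiplication therefore gives well-defined maps
\begin{align*}
\theta_{M,N}\colon M\otimes_UN&\to N\otimes_AM,& m\otimes_Un&\mapsto\lambda(m)\rho(n)=m_{(-1)}n_{[0]}\otimes_Am_{(0)}n_{[1]},\\
\chi_{M,N}\colon M\otimes_UN&\to M\otimes_AN,& m\otimes_Un&\mapsto\rho(m)\lambda(n)=m_{[0]}n_{(-1)}\otimes_Am_{[1]}n_{(0)}.
\end{align*}
The two products are compared in \cite[Prop.~2.5]{CK} by means of $\chi$, which is inverted there using \Hl. We use $\theta$ instead.

\begin{lemma}\label{theta}
Let $M\in\Free$ and $N\in\tetra$. The equaliser defining $N\bx M$ is split in the category of $A$-bimodules. Moreover, $N\bx M$ is a Hopf bimodule under the diagonal actions and the coactions $\lambda\otimes_AM$ and $N\otimes_A\rho$, and $\theta_{M,N}\colon M\otimes_UN\to N\bx M$ is an isomorphism of Hopf bimodules.
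\end{lemma}

\begin{proof}
Put $P=\co M$. The equaliser $N\to N\otimes_AU\rightrightarrows N\otimes_AU\otimes_AU$ is split by the $A$-bimodule maps that apply $\gve$ to the last factor. Tensor it with $P$ and use $M\cong U\otimes_AP$. This proves the first claim and shows that
$$
\psi\colon N\otimes_AP\to N\bx M,\qquad n\otimes_Ap\mapsto n_{[0]}\otimes_Ap\,n_{[1]}
$$
is bijective.

A split equaliser is preserved by $U\otimes_A-$ and by $-\otimes_AU$, so both coactions restrict to $N\bx M$. The left diagonal action restricts because $\rho\otimes_AM$ and $N\otimes_A\lambda$ are $U$-linear. The formula for $\psi$ shows that $N\bx M\subseteq N\times_AM$ and that $\psi(n\otimes_Ap)\Delta(u)=\psi(nu\otimes_Ap)$. So the right diagonal action is defined on $N\bx M$ as well.

Since $M$ is free, $n\otimes_Ap\mapsto p\otimes_Un$ is a bijection $N\otimes_AP\to M\otimes_UN$. As $\theta(p\otimes_Un)=\psi(n\otimes_Ap)$, the map $\theta$ is a bijection onto $N\bx M$. It is $U$-bilinear by its definition. It is left colinear because $\lambda(p\otimes_Un)=n_{(-1)}\otimes_A(p\otimes_Un_{(0)})$ and the coactions of $N$ commute. It is right colinear because $(\theta\otimes_AU)\rho$ and $(N\otimes_A\rho)\theta$ both send $p\otimes_Un$ to $n_{[0]}\otimes_Ap_{[0]}n_{[1]}\otimes_Ap_{[1]}n_{[2]}$. The Hopf bimodule axioms now carry over from $M\otimes_UN$.
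\end{proof}

\begin{theorem}\label{mon}
The category $\Free$ is monoidal with unit $U$ for both $\otimes_U$ and $\bx$, with pre-braidings
$$
\tau_{M,N}=\theta_{N,M}^{-1}\circ\chi_{M,N}\colon M\otimes_UN\to N\otimes_UM,\qquad
\tau'_{N,M}=\chi_{M,N}\circ\theta_{M,N}^{-1}\colon N\bx M\to M\bx N .
$$
The identity functor together with $\theta$, and the functor $\co{(-)}$, give equivalences
\begin{equation}\label{chain}
(\Free,\otimes_U,U,\tau)^{\mathrm{rev}}\ \simeq\ (\Free,\bx,U,\tau')\ \simeq\ (\ydu,\otimes_A,A,\sigma)
\end{equation}
of pre-braided monoidal categories.
\end{theorem}

\begin{proof}
Let $M,N\in\Free$ have coinvariants $P,Q$. By the preceding proof,
$$
\varphi\colon F(Q\otimes_AP)\to M\otimes_UN,\qquad u\otimes_Aq\otimes_Ap\mapsto p\otimes_Uqu
$$
is bijective. It is clearly right $U$-linear, and it is left $U$-linear by two applications of \eqref{commute}. The element $p\otimes_Uq$ is coinvariant, and its right coaction $(p_{[0]}\otimes_Uq_{[0]})\otimes_Ap_{[1]}q_{[1]}$ agrees with that of $q\otimes_Ap$. So $\varphi$ is an isomorphism of Hopf bimodules. Its compatibility with the associators and with $F(A)=U$ is immediate on coinvariants. Thus $\Free$ is closed under $\otimes_U$, and $F\colon\ydu\to(\Free,\otimes_U)^{\mathrm{rev}}$ is a monoidal equivalence.

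By Lemma \ref{theta}, $\Free$ is also closed under $\bx$. All equalisers involved are split, so $(N\bx M')\bx M$ and $N\bx(M'\bx M)$ are the same subspace of $N\otimes_AM'\otimes_AM$. Hence $\bx$ is a monoidal product, whose unit constraints are given by the coactions. For $p\in\co M$ and $p'\in\co{M'}$, both ways of applying $\theta$ twice give
$$
p\otimes_Up'\otimes_Un\ \longmapsto\ n_{[0]}\otimes_Ap'_{[0]}n_{[1]}\otimes_Ap\,p'_{[1]}n_{[2]} .
$$
Also $\theta(1\otimes_Un)=\rho(n)$ and $\theta(m\otimes_U1)=\lambda(m)$. So $\theta$ makes the identity functor monoidal.

Finally, transport $\sigma_{Q,P}$ along $\varphi$. This gives the pre-braiding $\tau(p\otimes_Uq)=(p_{[1]}\hit q)\otimes_Up_{[0]}$. By \eqref{commute},
$$
\theta_{N,M}\tau(p\otimes_Uq)=p_{[0]}\otimes_A(p_{[2]}\hit q)p_{[1]}=p_{[0]}\otimes_Ap_{[1]}q=\chi_{M,N}(p\otimes_Uq).
$$
Both sides are right $U$-linear, so $\chi_{M,N}=\theta_{N,M}\circ\tau_{M,N}$. Transporting $\tau$ along $\theta$ gives $\tau'$.
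\end{proof}

\begin{cor}\label{main}
Let $U$ be right regular; for instance, let \Hr\ and \Fs\ hold. Then $\Free=\tetra$, so \eqref{chain} holds for the category of all Hopf bimodules. If $U$ is also left regular, the pre-braidings are invertible and the reversal in \eqref{chain} may be omitted.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{reg} and Theorem \ref{fund}. For the second, $\sigma_{Q,P}$ is the Galois map $\alpha_{P,Q}$ formed over $U_{\mathrm{coop}}$, and a braided category is equivalent to its reverse.
\end{proof}

Passing to $U_{\mathrm{coop}}$ reverses $\bx$ and $\otimes_A$, but not $\otimes_U$. For left regular $U$, we therefore obtain pre-braided monoidal equivalences $(\tetra,\otimes_U)\simeq(\tetra,\bx)\simeq(\yd,\otimes_A)$ with the left-left YD modules.

\subsection{A partial converse}
It is useful to regard a Hopf bimodule $M$ as an oplax module endofunctor $M\otimes_U-$ of ${}_U\cM$; compare \cite{Lop} and \cite[Ch.~9]{Zor} for this point of view. The left coaction defines natural $U$-linear maps
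\begin{equation}\label{ell}
\begin{gathered}
\ell_{X,Y}\colon M\otimes_U(X\otimes_AY)\to X\otimes_A(M\otimes_UY),\\
m\otimes_U(x\otimes_Ay)\mapsto m_{(-1)}x\otimes_A(m_{(0)}\otimes_Uy),
\end{gathered}
\end{equation}
with $\ell_{A,Y}=\id$. If $M$ is free with coinvariants $P$, both sides equal $X\otimes_AY\otimes_AP$ and $\ell_{X,Y}$ is bijective.

\begin{prop}\label{converse}
Suppose that $s=t$, or that $U$ is faithfully flat as a left $\Ae$-module. If $\Free=\tetra$, then $U$ is right Hopf.
\end{prop}

\begin{proof}
Take the Hopf bimodule $M=U\otimes_\Ae U$ induced from $\Ae$; see \S\ref{apphopf}. Its maps \eqref{ell} are Hopf operators in the sense of \cite{BLV}, and
$$
\ell_{U,Y}\big(u\otimes_\Ae(v\otimes_Ay)\big)=u_{(1)}v\otimes_A(u_{(2)}\otimes_\Ae y).
$$
In other words, $\ell_{U,Y}=\alpha_U\otimes_\Ae Y$. Here $a\otimes b\in\Ae$ acts on the source of $\alpha_U$ by $u\otimes_Av\mapsto ut(b)\otimes_At(a)v$, and on the target by $u\otimes_Av\mapsto u\otimes_Avs(a)t(b)$. By assumption, $\ell_{U,Y}$ is bijective for every left $U$-module $Y$. In the faithfully flat case, take $Y=U$. If $s=t$, then $a\otimes1$ and $1\otimes a$ act in the same way on source and target, so $\alpha_U=\alpha_U\otimes_\Ae A$.
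\end{proof}

\section{Examples}\label{exa}

From now on, $k$ is a field.

\subsection{Bialgebroids of graded endomorphisms}
Let $E=\bigoplus_yE_y$ be a finite-dimensional algebra graded by a finite set with a partially defined associative product. We put $E_{yy'}=0$ if $yy'$ is undefined. Let $A\subseteq E$ be a unital subalgebra that is a sum of components, and suppose that multiplication induces isomorphisms $E_y\otimes_AE_{y'}\cong E_{yy'}$ for all $y,y'$. Set
$$
U_E:=\textstyle\prod_y\End(E_y)\subseteq\End(E),\qquad s(a)(x)=ax,\qquad t(a)(x)=xa .
$$
Sending $u\otimes_Av$ to $x\otimes x'\mapsto u(x)v(x')$ gives an isomorphism
\begin{equation}\label{eval}
U_E\otimes_AU_E\cong\textstyle\bigoplus_{y,y'}\Hom(E_y\otimes E_{y'},E_{yy'}),
\end{equation}
and likewise for three factors. We may therefore define $\Delta$ and $\gve$ by
$$
u_{(1)}(x)\,u_{(2)}(x')=u(xx'),\qquad \gve(u)=u(1).
$$
Under \eqref{eval}, the bialgebroid axioms reduce to the associativity and unitality of $E$. The $E_y$ are left $U_E$-modules, the isomorphisms $E_y\otimes_AE_{y'}\cong E_{yy'}$ are $U_E$-linear, and $A\subseteq E$ is the unit module. This is a case of the reconstruction theorem \cite[Thm.~5.1]{Sch2}, and for $E=A$ it is Lu's bialgebroid $\End(A)$ \cite{Lu}.

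We mostly use the index set $\{00,01,11\}$ with product $ij\cdot jl=il$. Then $E$ is a \emph{triangular algebra}
$$
E=\begin{pmatrix}E_{00}&E_{01}\\0&E_{11}\end{pmatrix},\qquad A=E_{00}\times E_{11},
$$
and the condition on tensor products is automatic. Let $1_{ii}$ be the unit of $E_{ii}$. Since $u(1_{ii})=1_{ii}u(1)$, Eq.~\eqref{induced} shows that
\begin{equation}\label{idem}
n\cdot1_{ii}=1_{ii}\cdot n
\end{equation}
in every left comodule $N$. The algebra $U_E$ is semisimple, and $E_{00}$, $E_{11}$ are summands of the unit module. Hence \emph{$N$ is Hopf-Galois if and only if $\alpha_{N,E_{01}}$ is bijective}. The coopposite of $U_E$ comes from $E^{\mathrm{op}}$, with the indices $0$ and $1$ interchanged.

\begin{lemma}\label{tri}
Let $E$ be triangular and $U=U_E$.
\begin{enumerate}
\item If $E_{01}$ is projective as a left, resp.\ right, $A$-module, then so is ${}_\lact U$, resp.\ $U_\ract$.
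\item Suppose that
\begin{equation}\label{cond}
\Hom_{E_{00}}(E_{01},E_{00})=0,\qquad E_{11}\xrightarrow{\ \cong\ }\End_{E_{00}}(E_{01}),
\end{equation}
the second map being right multiplication. Then $U$ is right Hopf, and $I:=\End(E_{11})$ is a Hopf sub-bimodule of $U$ with $\co I=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a left module over itself, $U=\bigoplus_yE_y\otimes E_y^*$. This gives (i).

For (ii), the dual of $E_y^*\otimes_AE_{01}$ is the space of left $A$-linear maps $E_{01}\to E_y$. It vanishes for $y=11$, and by assumption for $y=00$. So the source of $\alpha_{U,E_{01}}$ is $E_{01}\otimes(E_{01}^*\otimes_AE_{01})$. Its target is $E_{01}\otimes_AU=\Hom(E_{11},E_{01})=E_{01}\otimes E_{11}^*$, and it sends $u\otimes_Ax$ to $c\mapsto u(xc)$. Thus it is the identity of $E_{01}$ tensored with the transpose of the isomorphism in \eqref{cond}, and $U$ is right Hopf.

The ideal $I$ is a direct factor of $U$. The only factorisation of the index $11$ is $11\cdot11$, so $\Delta(I)\subseteq I\otimes_AI$. Hence $I$ is a Hopf sub-bimodule, and $\co I=I\cap t(A)$ by \eqref{unit}. If $t(a)\in I$, then $E_{00}a=0$ and $E_{01}a=0$. As $E_{01}$ is faithful over $E_{11}$, this forces $a=0$.
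\end{proof}

\begin{example}\label{eleven}
Let $B$ be the algebra of upper triangular $2\times2$ matrices. Let $D=k$ be the left $B$-module on which a matrix acts by its lower right entry. No nonzero element of $B$ is annihilated from the left by both matrix units of the first row, so $\Hom_B(D,B)=0$. Hence
$$
(E_{00},E_{01},E_{11})=(B,D,k)
$$
satisfies \eqref{cond}. We obtain a right Hopf algebroid $U=M_3(k)\times k\times k$ over $A=B\times k$, with $U_\ract$ projective. Its last factor is a one-dimensional Hopf bimodule $I$ with $\co I=0$, so $I$ is not free. It is not Hopf-Galois either: $\alpha_{I,D}$ is the map $0\to k$.
\end{example}

\begin{example}\label{full}
Let $A$ be the four-dimensional Kronecker algebra. It is hereditary and has no nonzero projective-injective module, so $\Hom_A(A^*,A)=0$ and therefore $A^*\otimes_AA^*=0$. The construction thus applies to the trivial extension $E=E_0\oplus E_1=A\oplus A^*$, with $0$ neutral and $1\cdot1$ undefined. It yields the $32$-dimensional bialgebroid
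$$
U=\End(A)\times\End(A^*).
$$
Put $\tr(a+f)=f(1)$. The form $\tr(xx')$ on $E$ is symmetric and nondegenerate, and both components are their own orthogonal complements. Taking adjoints therefore defines an involutive anti-automorphism $S$ of $U$, with $S\circ t=s$. For $w,x,x'\in E$,
$$
\tr\big(w\,S(u_{(1)})(u_{(2)}(x)x')\big)=\tr\big(u(wx)x'\big)=\tr\big(wx\,S(u)(x')\big).
$$
By \eqref{eval}, this is the first of the identities
$$
S(u_{(1)})_{(1)}u_{(2)}\otimes_AS(u_{(1)})_{(2)}=1\otimes_AS(u),\qquad
S(u_{(2)})_{(1)}\otimes_AS(u_{(2)})_{(2)}u_{(1)}=S(u)\otimes_A1 .
$$
The second follows by the same computation in $E^{\mathrm{op}}$. As $S=S^{-1}$, these are the axioms of a full Hopf algebroid \cite[Def.~4.1]{BS}. In particular, $U$ is left and right Hopf \cite[Prop.~4.2]{BS}. As in Lemma \ref{tri}, however, $I=\End(A)$ is a Hopf sub-bimodule of $U$, and $\co I=I\cap t(A)=0$ because $A^*$ is faithful.

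It is left open in \cite{BB} whether every comodule over a constituent bialgebroid of a full Hopf algebroid carries a compatible coaction of the other one. The left comodule $I$ does not. Let $\Delta_R$ be the coproduct of the constituent right bialgebroid, so that $\Delta_R(S(u))=S(u_{(2)})\otimes S(u_{(1)})$. A compatible coaction $\lambda_R$ would satisfy $(U\otimes\lambda)\lambda_R=(\Delta_R\otimes I)\lambda$, with tensor products over the respective bases. Applying $\gve$ to the last factor gives $\Delta_R(I)\subseteq U\otimes I$. For $J:=S(I)=\End(A^*)$ this means $\Delta(J)\subseteq J\otimes_AU$. But then $j(f)=j_{(1)}(1)j_{(2)}(f)=0$ for all $j\in J$ and $f\in A^*$, which is absurd. The same argument applies to $I$ as a right comodule.
\end{example}

\subsection{Towers and the sharpness of the hypotheses}
The remaining examples are colimits of the bialgebroids $U_E$, loosely modelled on inductive limit constructions of simple algebras such as \cite{Goo}.

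A \emph{pattern} is a finite-dimensional unital algebra $R=\bigoplus_{y,z}R^y_z$ with two triangular gradings, that is, $R^y_zR^{y'}_{z'}\subseteq R^{yy'}_{zz'}$, such that each $R^y$ is nonzero. An omitted index is summed over. For a triangular algebra $E$, factorwise multiplication defines a new triangular algebra $E'$ with
$$
E'_z:=\textstyle\bigoplus_yE_y\otimes R^y_z .
$$
Let $1^{ii}$ be the unit of $R^{ii}$. The injective maps
$$
\iota(a)=a\otimes1^{ii}\quad(a\in E_{ii}),\qquad \iota(u)(x\otimes\kappa)=u(x)\otimes\kappa\quad(u\in U_E)
$$
form a morphism of bialgebroids $\iota\colon U_E\to U_{E'}$, as one reads off from the formulas for $s,t,\Delta,\gve$. Starting from some $E^{(0)}$, put $E^{(n+1)}:=(E^{(n)})'$. This gives a sequence $(U_n,A_n)$ with colimit $(U_\infty,A_\infty)$; see \S\ref{appcolim}.

\begin{lemma}\label{limithopf}
Let $Z=Z^{00}\oplus Z^{11}$ with subspaces $Z^{ii}\subseteq R^{ii}_{01}$. If multiplication $\bigoplus R^y_{00}\otimes Z^{y'}\to R_{01}$ is bijective, then $U_\infty$ is right Hopf. If multiplication $\bigoplus Z^y\otimes R^{y'}_{11}\to R_{01}$ is bijective, then $U_\infty$ is left Hopf. Both sums run over the pairs for which $yy'$ is defined.
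\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first claim. Consider one step $(U,A)\to(U',A')$. For a left $U$-comodule $N$, the module $N':=A'\otimes_AN$ is a left $U'$-comodule with coaction $a\otimes_An\mapsto s(a)\iota(n_{(-1)})\otimes_{A'}(1\otimes_An_{(0)})$. We claim that $N'$ is Hopf-Galois.

Put $Y:=\bigoplus_iE_{ii}\otimes Z^{ii}$. By assumption, multiplication $E'_{00}\otimes_AY\to E'_{01}$ is bijective. Using \eqref{idem} for $N'$, we get
$$
N'_\bract\otimes_{A'}E'_{01}\cong E'_{00}\otimes_AN_\bract\otimes_AY,\qquad
E'_{01}\otimes_{A'}N'\cong E'_{00}\otimes_AY\otimes_AN,
$$
and $\alpha_{N',E'_{01}}$ becomes $E'_{00}\otimes_A\alpha_{N,Y}$. This is bijective because $Y$ is a direct sum of summands of the unit module $A$. The claim follows.

In particular, $N_n:=A_{n+1}\otimes_{A_n}U_n$ is Hopf-Galois over $U_{n+1}$. The map $\iota$ factors as $U_n\to N_n\to U_{n+1}$, compatibly with the coactions. So $U_\infty=\colim N_n$ as a comodule, and its Galois map is a colimit of bijections.
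\end{proof}

\begin{prop}\label{three}
There is a left bialgebroid satisfying \Hl, \Hr, and \Ft\ that has a nonzero Hopf bimodule $I$ with $\co I=0$.
\end{prop}

\begin{proof}
Let $E^{(0)}$ be the algebra $(B,D,k)$ of Example \ref{eleven}. Take the pattern whose nonzero components are
$$
R^{00}_{00}=B,\qquad R^{00}_{01}=R^{01}_{01}=D,\qquad R^{00}_{11}=R^{01}_{11}=R^{11}_{11}=k,
$$
with products given by that of $B$, its action on $D$, and scalar multiplication. Then
$$
E'_{00}=E_{00}\otimes B,\qquad E'_{01}=(E_{00}\oplus E_{01})\otimes D,\qquad E'_{11}=E .
$$
The right $E$-module $E_{00}\oplus E_{01}=1_{00}E$ is projective, so every $U_n$ satisfies \Ft.

If $E$ satisfies \eqref{cond}, then so does $E'$. Indeed, $\Hom_B(D,B)=0$ gives the first condition. The second follows from $\End_B(D)=k$ and
$$
\End_{E_{00}}(E_{00}\oplus E_{01})=E_{00}\oplus E_{01}\oplus0\oplus E_{11}=E .
$$
By Lemma \ref{tri}, every $U_n$ satisfies \Hr. Both conditions pass to $U_\infty$, which also satisfies \Hl\ by Lemma \ref{limithopf} with $Z=R^{00}_{01}$.

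Since $R^{11}=R^{11}_{11}$, the map $\iota$ embeds $I_n:=\End(E^{(n)}_{11})$ into $I_{n+1}$. The colimit $I$ is a nonzero Hopf bimodule over $U_\infty$, and $\co I=\colim\co{I_n}=0$.
\end{proof}

\begin{theorem}\label{sharp}
For a subset $\Sigma$ of the conditions \Hl, \Hr, \Fs, \Ft, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ contains \Hr\ and \Fs;
\item $F\colon{}_A\cM\to\hmod$ is an equivalence for all left bialgebroids satisfying $\Sigma$;
\item $F\colon\ydu\to\tetra$ is an equivalence for all left bialgebroids satisfying $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{reg} and Theorem \ref{fund} give (i)$\Rightarrow$(ii), and Theorem \ref{equiv} gives (ii)$\Rightarrow$(iii). If $\Sigma$ omits \Fs, then (iii) fails by Proposition \ref{three}. If $\Sigma$ omits \Hr, take a Hopf algebra over $k$ whose antipode is not bijective \cite{Tak}. It satisfies the other three conditions but not \Hr, so (iii) fails by Proposition \ref{converse}.
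\end{proof}

\subsection{Bialgebroids with only trivial Hopf bimodules}
For a vector space $V$, we call the direct sum $U\otimes V$ of copies of $U$ a \emph{trivial} Hopf bimodule. We first describe the Hopf bimodules at a finite stage.

For a diagram of vector spaces $V_{00}\xleftarrow{\,r\,}V_{01}\xrightarrow{\,\ell\,}V_{11}$, we obtain maps $\ell\colon V_{yy'}\to V_{y'}$ and $r\colon V_{yy'}\to V_y$ for all composable $y,y'$ by taking identities whenever source and target have the same index.

\begin{lemma}\label{span}
Let $E$ be triangular with all $E_y\neq0$. Every Hopf bimodule over $U=U_E$ has the form
$$
M=\textstyle\bigoplus_y\End(E_y)\otimes V_y=\bigoplus_y\Hom(E_y,E_y\otimes V_y)
$$
for a diagram as above, with coactions determined by
\begin{equation}\label{spanco}
m_{(-1)}(x)\,m_{(0)}(x')=(\id\otimes\ell)\,m(xx'),\qquad m_{[0]}(x)\,m_{[1]}(x')=(\id\otimes r)\,m(xx')
\end{equation}
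for homogeneous $x,x'$. Morphisms of Hopf bimodules correspond to morphisms of diagrams, and trivial Hopf bimodules to constant diagrams.
\end{lemma}

\begin{proof}
By \eqref{idem} and its coopposite version, $s(1_{ii})$ and $t(1_{jj})$ commute with all elements of $M$. Their product is the projection onto $E_{ij}$. So $M$ is a direct sum of bimodules over the three matrix algebras $\End(E_y)$, and has the stated form, with $M\otimes_UE_y=E_y\otimes V_y$.

By Schur's lemma, the $U$-linear map $\ell_{E_y,E_{y'}}$ from \eqref{ell} equals $\id\otimes\ell$ for a linear map $\ell\colon V_{yy'}\to V_{y'}$. If $y=ii$, then $E_y$ is a summand of $A$, so $\ell=\id$. This gives the first formula in \eqref{spanco}, and the second follows by symmetry. As in \eqref{eval}, these formulas determine the coactions. A bimodule map is a family of linear maps $V_y\to V'_y$, and by \eqref{spanco} it is bicolinear exactly when it commutes with $\ell$ and $r$.
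\end{proof}

Now fix a finite-dimensional space $W$ and subspaces $W_0,W_1$ with
$$
W_0+W_1=W,\qquad W_0\cap W_1\neq0 .
$$
Define a pattern by
\begin{equation}\label{pattern}
R^{00}_z=R^{11}_z=k\ \text{ for all }z,\qquad R^{01}_{00}=W_0,\qquad R^{01}_{01}=W,\qquad R^{01}_{11}=W_1,
\end{equation}
with products given by scalar multiplication and the inclusions into $W$. The next lemma says that a single step of this tower makes every Hopf bimodule factor through a trivial one.

\begin{lemma}\label{factor}
Let $\iota\colon U\to U'$ be one step for the pattern \eqref{pattern}, with all $E_y\neq0$. Let $M,M'$ be Hopf bimodules over $U,U'$ with diagrams $V,V'$, and let $f\colon M\to M'$ be a morphism over $\iota$. Then $f$ factors as
$$
M\xrightarrow{\ g\ }U\otimes V'_{01}\xrightarrow{\ \iota\otimes\id\ }U'\otimes V'_{01}\xrightarrow{\ c\ }M',
$$
where $g$ and $c$ are morphisms of Hopf bimodules over $U$ and $U'$, respectively.
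\end{lemma}

\begin{proof}
As a $U$-bimodule map, $f$ is given by linear maps $f^y_z\colon R^y_z\otimes V_y\to R^y_z\otimes V'_z$, through
$$
f(u\otimes v)(x\otimes\kappa)=u(x)\otimes f^y_z(\kappa\otimes v),\qquad u\in\End(E_y),\ v\in V_y,\ x\in E_y,\ \kappa\in R^y_z .
$$
Evaluate the two colinearity conditions with \eqref{spanco}. For composable indices, $\kappa\in R^y_z$, $\kappa'\in R^{y'}_{z'}$, and $v\in V_{yy'}$, they read
\begin{align}
(\id\otimes\ell')\,f^{yy'}_{zz'}(\kappa\kappa'\otimes v)&=\kappa\cdot f^{y'}_{z'}(\kappa'\otimes\ell v),\label{eqL}\\
(\id\otimes r')\,f^{yy'}_{zz'}(\kappa\kappa'\otimes v)&=f^y_z(\kappa\otimes rv)\cdot\kappa'.\label{eqR}
\end{align}
Since $R^{ii}_z=k$, each $f^{ii}_z$ is just a map $g^{ii}_z\colon V_{ii}\to V'_z$.

Fix $z=ij$. Use \eqref{eqL} with lower indices $(ii,z)$ and upper indices $(01,11)$, and \eqref{eqR} with lower indices $(z,jj)$ and upper indices $(00,01)$. This gives
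$$
f^{01}_z(\kappa\otimes v)=\kappa\otimes g^{11}_z(\ell v)\quad(\kappa\in W_i),\qquad
f^{01}_z(\kappa\otimes v)=\kappa\otimes g^{00}_z(rv)\quad(\kappa\in W_j).
$$
As $W_i\cap W_j\neq0$, we conclude that $g^{11}_z\ell=g^{00}_zr=:g^{01}_z$. As $W_i+W_j=R^{01}_z$, we then have $f^y_z=\id\otimes g^y_z$ for all $y,z$.

Next, take upper indices $(ii,ii)$, with lower indices $(01,11)$ in \eqref{eqL} and $(00,01)$ in \eqref{eqR}. This gives $g^y_{11}=\ell'g^y_{01}$ and $g^y_{00}=r'g^y_{01}$ for $y=ii$, and hence also for $y=01$. So $g:=(g^y_{01})_y$ is a morphism from $V$ to the constant diagram $V'_{01}$, the triple $c:=(r',\id,\ell')$ is a morphism from that diagram to $V'$, and $f$ is the stated composite.
\end{proof}

\begin{theorem}\label{trivial}
Let $(U,A)=(U_\infty,A_\infty)$ be obtained from the pattern \eqref{pattern}, starting with $E^{(0)}_y=k$ for all $y$. Then:
\begin{enumerate}
\item $U$ satisfies \Fs\ and \Ft.
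\item The functor $V\mapsto U\otimes V$ is an equivalence from vector spaces to $\tetra$. In particular, $F\colon\ydu\to\tetra$ is an equivalence and $\sigma$ is a symmetry.
\item $U$ is right Hopf if and only if $W_0=W$, and left Hopf if and only if $W_1=W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In each step,
$$
E'_{00}=\begin{pmatrix}E_{00}&E_{01}\otimes W_0\\0&E_{11}\end{pmatrix},\qquad
E'_{01}=\begin{pmatrix}E_{00}&E_{01}\otimes W\\0&E_{11}\end{pmatrix}.
$$
As a left module, $E'_{01}$ is the direct sum of $E'_{00}$ and copies of $E_{01}$, on which $E'_{00}$ acts through its quotient $E_{00}$. This quotient is the first column of $E'_{00}$, so it is left projective. By induction, every $E^{(n)}_{01}$ is left projective, and by symmetry right projective. Apply Lemma \ref{tri}(i) and pass to the colimit.

(ii) If $u\in U_n$ is central in $U$, then $\iota(u)$ is a scalar on $E^{(n+1)}_{01}$. This space contains all three $E^{(n)}_y$, so $u$ is a scalar. Hence $U$ has centre $k$, and the functor is fully faithful. Its essential image is therefore closed under cokernels. By \S\ref{apphopf}, it remains to show that $M=U\otimes_\Ae K\otimes_\Ae U$ is trivial for every bicomodule $K$.

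Write $K=\colim K_n$ as in Lemma \ref{approx}. Then $M=\colim M_n$, where $M_n$ is the Hopf bimodule over $U_n$ induced from $K_n$. By Lemma \ref{factor}, each transition map factors as
$$
M_n\xrightarrow{\ g_n\ }U_n\otimes V_n\xrightarrow{\ \iota\otimes\id\ }U_{n+1}\otimes V_n\xrightarrow{\ c_n\ }M_{n+1}
$$
for some vector space $V_n$. By Lemma \ref{span}, $g_{n+1}c_n=\id\otimes h_n$ for a linear map $h_n\colon V_n\to V_{n+1}$. Therefore
$$
M\cong\colim\,(U_n\otimes V_n,\ \iota\otimes h_n)=U\otimes\colim V_n .
$$
Trivial Hopf bimodules are free, so $F$ is an equivalence by Theorem \ref{equiv}. Every YD module is then a direct sum of copies of $A$, and $\sigma$ is the flip.

(iii) By symmetry, it suffices to prove the first statement. If $W_0=W$, apply Lemma \ref{limithopf} with $Z^{ii}=R^{ii}_{01}$.

Suppose that $W_0\neq W$ and that $U$ is right Hopf. Let $e$ denote $1_{11}\in A_0$ as well as its images in all $A_n$ and in $A$. The relation $s(e)t(e)=s(e)$ holds in $U_0$, hence in all $U_n$ and in $U$. It shows that $N:=Ae$ is a left $U$-comodule with $\lambda(a)=s(a)\otimes_Ae$. Under $U\otimes_AN\cong t(e)U$, the image of $\alpha_N$ is $s(Ae)U$. By (i) and Lemma \ref{reg}, the map $\alpha_N$ is surjective. Thus $t(e)\in s(A_ne)U_n$ for some $n$.

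The same relation gives $ex=exe$ for all $x\in E^{(n)}$, so we can form
$$
C_n:=E^{(n)}_{01}e\big/A_neE^{(n)}_{01}.
$$
We have just shown that $C_n=0$ for some $n$. On the other hand, $C_0=k$. In the step from $E=E^{(n)}$ to $E'$, the component of $E'_{01}e$ with upper index $01$ is $E_{01}e\otimes W$. That of $A_{n+1}eE'_{01}$ is
$$
E_{00}eE_{01}\otimes W+E_{01}eE_{11}\otimes W_0\ \subseteq\ A_neE_{01}\otimes W+E_{01}e\otimes W_0 .
$$
Hence $C_{n+1}$ surjects onto $C_n\otimes W/W_0$. So all $C_n$ are nonzero, a contradiction.
\end{proof}

\begin{rem}
Two distinct planes $W_0,W_1$ in $W=k^3$ give a bialgebroid that is Hopf on neither side, although \eqref{chain} holds for all its Hopf bimodules, with invertible braidings. A line $W_1$ in $W_0=W=k^2$ gives a right Hopf algebroid with invertible YD braiding that is not left Hopf. Exchanging $W_0$ and $W_1$, or taking $W_0=W_1=W$, yields the other two combinations. Thus right regularity is equivalent to the structure theorem for Hopf modules, but strictly stronger than the one for Hopf bimodules. We do not have an intrinsic description of the bialgebroids for which the latter holds.
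\end{rem}

\appendix

\section{Bialgebroids, their (co)modules, and colimits}

\subsection{Bialgebroids and comodules}
Let $(U,A,s,t,\Delta,\gve)$ be a left bialgebroid as in \cite[App.~A]{CK}. A left $U$-module $X$ is an $A$-bimodule by $a\lact x\ract b=s(a)t(b)x$. A tensor product over $A$ involving a left $U$-module refers to this structure unless it is decorated. The category ${}_U\cM$ is monoidal under the diagonal action, with unit $A$. For $U$-bimodules $X,Y$, the Takeuchi subspace $X\times_AY$ consists of those $z\in X\otimes_AY$ with $z(t(a)\otimes1)=z(1\otimes s(a))$ for all $a$. Such elements can be multiplied factorwise from the right by tensors over $A$, for example by $\Delta(u)$.

A left comodule $N$ over the $A$-coring $U$ has the induced right $A$-action
\begin{equation}\label{induced}
n\cdot a:=\gve(n_{(-1)}s(a))\cdot n_{(0)},
\end{equation}
which we indicate by writing $N_\bract$. It satisfies
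$$
\lambda(a\cdot n\cdot b)=s(a)n_{(-1)}s(b)\otimes_An_{(0)},\qquad n_{(-1)}t(a)\otimes_An_{(0)}=n_{(-1)}\otimes_An_{(0)}\cdot a .
$$
Left comodules form a monoidal category under $N_\bract\otimes_AN'$, with the codiagonal coaction, and $U$ is a monoid in it.

The bialgebroid is \emph{right Hopf} if $U_\bract\otimes_AU\to U\otimes_AU$, $u\otimes_Av\mapsto u_{(1)}v\otimes_Au_{(2)}$ is bijective. The coopposite $U_{\mathrm{coop}}$ is the bialgebroid over $A^{\mathrm{op}}$ obtained by exchanging $s$ with $t$ and flipping $\Delta$. Passing to it interchanges left and right comodules, the conditions \Hl\ and \Hr, and the conditions \Fs\ and \Ft.

\subsection{Hopf (bi)modules and YD modules}\label{apphopf}
The category $\hmod$ of \emph{right-left Hopf modules} consists of the right modules over the monoid $U$ in left comodules. Explicitly, the right $U$-action commutes with the left $A$-action, and $m\cdot a=ms(a)$ and $\lambda(mu)=\lambda(m)\Delta(u)$ hold.

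A \emph{Hopf bimodule} \cite[Def.~1.6]{CK} is a $U$-bimodule $M$ with commuting coactions $\lambda\colon M\to U\times_AM$ and $\rho\colon M\to M\times_AU$ that are $U$-bilinear for the diagonal actions. The two induced $A$-actions are then right multiplication by $s(a)$ and by $t(a)$. With the outer actions and the codiagonal coactions on $M\otimes_UN$, the category $\tetra$ is monoidal \cite[Lem.~2.4(i)]{CK}.

Equivalently, Hopf bimodules are the $U$-bimodules in the monoidal category $({}^U\!\cM^U,\otimes_\Ae,\Ae)$ of bicomodules \cite[Prop.~1.8]{CK}. Every bicomodule $K$ therefore \emph{induces} a Hopf bimodule $U\otimes_\Ae K\otimes_\Ae U$. As for modules over any monoid, every Hopf bimodule is the cokernel of a morphism between two induced ones.

An object of $\ydu$ is a left module, with action $\hit$, and a right comodule with the same underlying $A$-bimodule, such that
\begin{equation}\label{yd}
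(u_{(1)}\hit p_{[0]})\otimes_Au_{(2)}p_{[1]}=(u_{(2)}\hit p)_{[0]}\otimes_A(u_{(2)}\hit p)_{[1]}u_{(1)} .
\end{equation}
The product $Q\otimes_AP$ carries the diagonal action and the coaction $q\otimes_Ap\mapsto(q_{[0]}\otimes_Ap_{[0]})\otimes_Ap_{[1]}q_{[1]}$. The maps $\sigma_{Q,P}(q\otimes_Ap)=p_{[0]}\otimes_A(p_{[1]}\hit q)$ form a \emph{pre-braiding}: they satisfy the axioms of a braiding, except that they need not be invertible \cite[\S2.1]{CK}.

\subsection{Sequential colimits}\label{appcolim}
A morphism of bialgebroids $\iota\colon(U,A)\to(U',A')$ is a pair of algebra maps commuting with $s,t,\Delta,\gve$. A \emph{morphism over $\iota$} between comodules or Hopf bimodules is a map $f$ that is linear along $\iota$ and intertwines the coactions, as in $\lambda'f=(\iota\otimes f)\lambda$. By \eqref{induced}, it also respects the induced actions.

Let $(U_n,A_n)$ be a sequence of bialgebroids with colimit $(U,A)$. Sequential colimits are exact, and $\colim(X_n\otimes_{A_n}Y_n)=(\colim X_n)\otimes_A(\colim Y_n)$. Hence $(U,A)$ is a bialgebroid, and colimits of comodules or Hopf bimodules over the $U_n$ are such over $U$. Coinvariants, Galois maps, and induction commute with these colimits. In particular, \Hl\ and \Hr\ pass from the $U_n$ to $U$. So does \Fs, since ${}_\lact U=\colim A\otimes_{A_n}U_n$, and likewise \Ft.

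\begin{lemma}\label{approx}
If all $U_n$ satisfy \Fs\ and \Ft, then every $U$-bicomodule $K$ is the colimit of a sequence of $U_n$-bicomodules $K_n$.
\end{lemma}

\begin{proof}
Write $\iota\colon U_n\to U$ for the canonical map. Let $K_n\subseteq U_n\otimes_{A_n}K\otimes_{A_n}U_n$ be the common kernel of
\begin{align*}
u\otimes x\otimes v&\mapsto u_{(1)}\otimes\iota(u_{(2)})\otimes x\otimes v-u\otimes\lambda(x)\otimes v\ \in\ U_n\otimes_{A_n}U\otimes_AK\otimes_{A_n}U_n,\\
u\otimes x\otimes v&\mapsto u\otimes x\otimes\iota(v_{(1)})\otimes v_{(2)}-u\otimes\rho(x)\otimes v\ \in\ U_n\otimes_{A_n}K\otimes_AU\otimes_{A_n}U_n .
\end{align*}
These are maps of $U_n$-bicomodules for the coactions on the outer factors. By flatness, $K_n$ is a sub-bicomodule, and the maps $U_n\to U_{n+1}$ induce morphisms $K_n\to K_{n+1}$ over them. The colimit is the same kernel with $U$ in place of $U_n$, namely $U\bx K\bx U\cong K$.
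\end{proof}

\begin{thebibliography}{BesDra}

\bibitem[BD]{BesDra} Yu.~Bespalov and B.~Drabant, \emph{Hopf (bi-)modules and crossed modules in braided monoidal categories}, J. Pure Appl. Algebra \textbf{123} (1998), 105--129.

\bibitem[BB]{BB} G.~B\"ohm and T.~Brzezi\'nski, \emph{Cleft extensions of Hopf algebroids}, Appl. Categ. Structures \textbf{14} (2006), 431--469; Corrigendum, ibid. \textbf{17} (2009), 613--620; arXiv:math/0510253.

\bibitem[BS]{BS} G.~B\"ohm and K.~Szlach\'anyi, \emph{Hopf algebroids with bijective antipodes: axioms, integrals, and duals}, J. Algebra \textbf{274} (2004), 708--750.

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, and A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011), 745--800.

\bibitem[Br]{Brz} T.~Brzezi\'nski, \emph{The structure of corings}, Algebr. Represent. Theory \textbf{5} (2002), 389--410.

\bibitem[Ch]{Che} S.~Chemla, \emph{Integral theory for left Hopf left bialgebroids}, arXiv:2007.09425.

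\bibitem[CGK]{CGK} S.~Chemla, F.~Gavarini, and N.~Kowalzig, \emph{Duality features of left Hopf algebroids}, Algebr. Represent. Theory \textbf{19} (2016), 913--941.

\bibitem[CK]{CK} S.~Chemla and N.~Kowalzig, \emph{Hopf bimodules for bialgebroids}, arXiv:2510.06417.

\bibitem[Go]{Goo} K.~R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem[Ha]{Han} X.~Han, \emph{Hopf bimodules and Yetter-Drinfeld modules of Hopf algebroids}, arXiv:2312.03595.

\bibitem[HS]{HS} X.~Han and P.~Schauenburg, \emph{Hopf biGalois theory for Hopf algebroids}, arXiv:2510.17298.

\bibitem[KW]{KW} N.~Kowalzig and T.~Weber, \emph{Takeuchi-Schneider equivalence and calculi for homogeneous spaces of Hopf algebroids}, arXiv:2507.16455.

\bibitem[Lo]{Lop} I.~L. L\'opez Franco, \emph{Hopf modules for autonomous pseudomonoids and the monoidal centre}, arXiv:0710.3853.

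\bibitem[Lu]{Lu} J.-H. Lu, \emph{Hopf algebroids and quantum groupoids}, Internat. J. Math. \textbf{7} (1996), 47--70.

\bibitem[S1]{Sch1} P.~Schauenburg, \emph{Hopf modules and Yetter-Drinfel'd modules}, J. Algebra \textbf{169} (1994), 874--890.

\bibitem[S2]{Sch2} P.~Schauenburg, \emph{Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules}, Appl. Categ. Structures \textbf{6} (1998), 193--222.

\bibitem[Ta]{Tak} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem[Wo]{Wor} S.~L. Woronowicz, \emph{Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm. Math. Phys. \textbf{122} (1989), 125--170.

\bibitem[Zo]{Zor} T.~Zorman, \emph{Categorical reconstruction theory}, arXiv:2602.19860.

\end{thebibliography}

\end{document}
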